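# The largest zero-free ball of a sum of eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite set of frequencies and every dimension, we determine up to an absolute factor the radius of the largest Euclidean ball on which a sum of Laplace eigenfunctions with those frequencies can be positive. On the torus this replaces Steinerberger's bound $d^{3/2}\sum 1/\lambda_k$ by $C(d/\lambda_1+\mathcal D)$, where $\mathcal D\le 3\sum 1/\lambda_k$ is an explicit density. The upper bound extends to spheres and closed manifolds, answering a question of Decio and Steinerberger.

## 1. Introduction

All eigenfunctions are real and all balls are closed. Throughout, $\Lambda=\{\lambda_1<\dots<\lambda_n\}\subset(0,\infty)$ is a set of frequencies, so the eigenvalues are $\lambda_k^2$. The letter $C$ denotes absolute constants.

### Previous results

Let $f$ be a real trigonometric polynomial on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with spectrum $S\not\ni0$.

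* Kozma and Oravecz [KO] proved that $f$ has a zero in every ball of radius $\frac18\sum_{k\in S}|k|^{-1}$. For $d=1$ they found the exact answer for certain arithmetic progressions and asked about other spectra.
* Steinerberger [St, Theorem 1] obtained the radius $d^{3/2}\sum_{\lambda\in\Lambda}\lambda^{-1}$, where $\Lambda=\{|k|:k\in S\}$. He also obtained $\pi^2d\sum k^{-1}$ for sums of spherical harmonics of degrees $k$ on $\mathbb S^{d-1}$, and $2\pi\sum\lambda_k^{-1}$ for sums of eigenfunctions on $\mathbb R^2$ and $\mathbb R^3$.
* On a closed $d$-manifold $X$, Decio [De] obtained the radius $c_Xn^{(d+2)/2}/\lambda_1$ for $d\ge3$ and $c_Xn\log^2n/\lambda_1$ for $d\le2$, provided $\lambda_1$ exceeds a threshold depending on $X$ and $n$. Steinerberger, crediting Decio, asked whether $c_X\sum\lambda_k^{-1}$ always suffices.

These are the best general bounds I know of. For exact results when all degrees up to a given one are allowed, see [Is] and its references.

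### New results

For $A>0$, call $Q\subset\Lambda$ an *$A$-cluster* if $\operatorname{diam}Q\le \#Q/A$. Let $N_A(\lambda)\ge1$ be the size of the largest $A$-cluster containing $\lambda$. It is nonincreasing in $A$. Define
$$\mathcal D(\Lambda)=\inf\Big\{A>0:\ \sum_{\lambda\in\Lambda}\frac{N_A(\lambda)}{\lambda^2}\le A^2\Big\}.$$
This is a finite analogue of the Beurling–Malliavin density [BM]. We show in Section 2 that
$$\max_k\frac{k}{\lambda_k}\le\mathcal D(\Lambda)\le3\Big(\sum_k\frac{k}{\lambda_k^2}\Big)^{1/2}\le3\sum_k\frac1{\lambda_k}.\tag{1}$$

A *$\Lambda$-wave* on a ball is a sum $\sum_k\phi_k$ with $-\Delta\phi_k=\lambda_k^2\phi_k$ near that ball. Let $\mathcal R_d(\Lambda)$ be the supremum of the radii of balls in $\mathbb R^d$ that carry a strictly positive $\Lambda$-wave. By continuity, every $\Lambda$-wave on a ball of radius $\mathcal R_d(\Lambda)$ has a zero there.

**Theorem 1.** For every $d\ge1$ and every $\Lambda$,
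$$\frac19\Big(\frac d{\lambda_1}+\mathcal D(\Lambda)\Big)\le\mathcal R_d(\Lambda)\le C\Big(\frac d{\lambda_1}+\mathcal D(\Lambda)\Big).$$

**Corollary 2 (torus).** A real trigonometric polynomial on $\mathbb T^d$ whose frequency vectors have lengths in $\Lambda$ has a zero in every ball of radius $C(d/\lambda_1+\mathcal D(\Lambda))$. For $d=1$ this is sharp up to an absolute factor for every $\Lambda\subset\mathbb N$. For $d\ge2$ it is sharp up to an absolute factor for a suitable integer dilate of every finite set of lengths of nonzero lattice vectors.

**Theorem 3 (manifolds).** Let $X$ be a closed connected smooth Riemannian $d$-manifold. There is $r_X>0$ such that every $\Lambda$-wave on $X$ has a zero in every ball of radius $C(d/\lambda_1+\mathcal D(\Lambda))$, whenever this radius is at most $r_X$. Without any restriction, it has a zero in every ball of radius $c_X\mathcal D(\Lambda)$.

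By (1), this answers the Decio–Steinerberger question affirmatively, in a stronger form.

**Theorem 4 (spheres).** A sum of spherical harmonics on $\mathbb S^d$ with degrees in a finite set $S\subset\{1,2,\dots\}$ has a zero in every geodesic ball of radius $C(d/\min S+\mathcal D(S))$.

Thus the dimension is paid for once, linearly, and only at the lowest frequency. Here are three examples.

* For $n$ frequencies in $[L,2L]$, the bound $d^{3/2}n/L$ becomes $C(d+n)/L$.
* For $\Lambda=\{L,2L,\dots,nL\}$ and $A>2/L$, all clusters are singletons, so $\mathcal D\le2/L$. The bound $d^{3/2}(\log n)/L$ becomes $Cd/L$.
* For the spectrum $\{\pm j^2:N\le j\le N+K\}$ on $\mathbb T$, (1) shows that the largest possible gap between zeros has order $\min(K+1,N)/N^2$. This settles the order of magnitude in [KO, Question 2].

I do not compute $C$. The bound of [KO] uses the number of frequency vectors, and it can still be smaller when that number is small compared with $d$.

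**Method.** The upper bound rests on a compactly supported weight that annihilates all the frequencies at once. Combining a weight with a lift to higher dimension is Decio's strategy. Regularizing clusters and placing zeros along a phase function are ideas from Beurling–Malliavin theory (compare [MNH]). The use of the wave equation is suggested by [St].

**Notation.** Let $\Omega_d(r)$ be the average of $\cos(r\omega_1)$ over $\omega\in\mathbb S^{d-1}$. If $-\Delta\phi=\lambda^2\phi$ on a Euclidean ball of radius $r$ about $x$, the average of $\phi$ over its boundary is $\phi(x)\Omega_d(\lambda r)$. For $d\geq2$, $\Omega_d(r)$ is a positive multiple of $\int_0^1(1-u^2)^{(d-3)/2}\cos(ru)\,du$. Replacing $\Lambda$ by $t\Lambda$ divides both $\mathcal D$ and $\mathcal R_d$ by $t$.

## 2. The density

*Proof of (1).* If $A<k/\lambda_k$, then $\{\lambda_1,\dots,\lambda_k\}$ is an $A$-cluster, so $\sum N_A(\lambda)/\lambda^2\ge k^2/\lambda_k^2>A^2$. This gives the first inequality.

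Next put $\Sigma^2=\sum k/\lambda_k^2$ and $A=3\Sigma$. Then $j\le\sqrt2\,\Sigma\lambda_j$ for all $j$. An $A$-cluster with largest element $\lambda_j$ therefore has diameter at most $j/A\le\lambda_j/2$. Hence $N_A(\lambda_k)\le k+\#\{j>k:\lambda_j\le2\lambda_k\}$, and
$$\sum_k N_A(\lambda_k)/\lambda_k^2\le\Sigma^2+4\Sigma^2\le A^2.$$
Finally, $\Sigma^2\le\sum_{j\le k}(\lambda_j\lambda_k)^{-1}\le(\sum1/\lambda_k)^2$. ∎

**Lemma 5.** There is an absolute $C_1$ such that, if $\mathcal D(\Lambda)<A$, there are numbers $0<\eta_k\le\lambda_k/20$ with
$$\sum_k\frac{\eta_k}{\eta_k^2+(x-\lambda_k)^2}\le C_1A\qquad(x\in\mathbb R).$$

*Proof.* Rescale so that $A=1$. Fix a nonempty block $G=\Lambda\cap[2^j,2^{j+1})$. By (1), $\#G\le2^{j+1}$. For $\lambda\in G$, let $N(\lambda)\le N_1(\lambda)$ be the size of the largest $1$-cluster in $G$ containing $\lambda$. By maximality, every closed interval $I\ni\lambda$ satisfies
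$$\#(G\cap I)\le\max(|I|,N(\lambda)).\tag{2}$$
Put $h_L(t)=L(1+|t|/L)^{-2}$, which increases with $L$, and
$$\eta(x)=\max_{\lambda\in G}h_{N(\lambda)}(x-\lambda).$$
Then $N(\lambda)\le\eta(\lambda)\le\#G\le2\lambda$ on $G$. Moreover,
$$\eta(x)\ge h_{\eta(y)}(x-y)\qquad(x,y\in\mathbb R).\tag{3}$$
Indeed, if $\eta(y)=h_L(y-\lambda)$ with $L=N(\lambda)$, then $\eta(y)\le L$, and so $1+|x-\lambda|/L\le(1+|y-\lambda|/L)(1+|x-y|/\eta(y))$.

*The sum over one block.* Fix $x$. For $p\in\mathbb Z$ put $L=2^p\eta(x)$ and $G_p=\{\lambda\in G:L\le\eta(\lambda)<2L\}$. If $G_p$ is nonempty, let $\delta=\operatorname{dist}(x,G_p)$. By (2), an interval of length $L$ contains at most $2L$ points of $G_p$. Thus
$$\sum_{\lambda\in G_p}\frac{\eta(\lambda)}{\eta(\lambda)^2+(x-\lambda)^2}\le\sum_{i\ge0}\frac{8L^2}{L^2+(\delta+iL)^2}\le\frac C{1+\delta/L}.$$
By (3), $\eta(x)\ge h_L(\delta)$, so $1+\delta/L\ge2^{p/2}$. Also by (3), $2L\ge h_{\eta(x)}(\delta)$. For $p\le-3$ this forces $\delta\ge\eta(x)=2^{|p|}L$. Summing over $p$ bounds the contribution of $G$ by $C$.

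*The total width of a block.* Choose $\gamma_1\in G$ maximizing $N$, delete all points within $2N(\gamma_1)$ of it, and repeat with the remaining points. Write $L_i=N(\gamma_i)$. Since $|\gamma_i-\gamma_l|>L_i+L_l$ for $i\ne l$, largest clusters containing distinct $\gamma_i$ are disjoint. Each point of the $i$-th cluster has $N\ge L_i$, so $\sum L_i^2\le\sum_GN(\lambda)$.

If $\lambda$ is deleted at step $i$, then $h_{N(\lambda)}(x-\lambda)\le9h_{L_i}(x-\gamma_i)$ for all $x$. By (2), at most $2t$ points of $G$ lie within distance $t\ge L_i$ of $\gamma_i$. Therefore
$$\sum_{\lambda\in G}\eta(\lambda)\le9\sum_i\sum_{\lambda\in G}h_{L_i}(\lambda-\gamma_i)\le C\sum_iL_i^2\le C\sum_{\lambda\in G}N_1(\lambda).$$

Define $\eta(\lambda)$ in this way on every block. Then $\sum_\Lambda\eta(\lambda)/\lambda^2\le C$. For a given $x$, the points with $|x-\lambda|<\lambda/2$ lie in at most three blocks, and the others contribute at most $4\sum\eta(\lambda)/\lambda^2$. Finally take $\eta_k=\eta(\lambda_k)/40$, which costs at most a factor $40$. ∎

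## 3. The lower bound in Theorem 1

Suppose every $\Lambda$-wave on the ball of radius $R$ in $\mathbb R^d$ has a zero. It suffices to show that $d/\lambda_1\le2R$ and $\mathcal D(\Lambda)\le7R$.

The function $u=\Omega_d(\lambda_1|x|)$ vanishes on a sphere of radius at most $R$. Integrating inside that sphere gives
$$d\|u\|_2^2=-2\int u\,x\cdot\nabla u\le2R\|u\|_2\|\nabla u\|_2=2R\lambda_1\|u\|_2^2,$$
which is the first claim.

No sum $\sum c_k\cos(\lambda_kt)$ is positive on $[0,R]$. By separation, $0$ lies in the convex hull of the curve $(\cos\lambda_kt)_{k\le n}$, $0\le t\le R$. So there is a probability measure $\sigma$ on $[0,R]$ such that $H(z)=\int\cos(zt)\,d\sigma(t)$ vanishes on $\Lambda$.

The function $e^{iRz}H(z)$ is bounded by $1$ in the upper half-plane, and $H(iy)\ge1$. The Poisson inequality gives
$$-Ry\le\frac1\pi\int_{\mathbb R}\frac{y\log|H(x)|}{x^2+y^2}\,dx.$$
Dividing by $y$ and letting $y\downarrow0$, we get
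$$\int_0^\infty\frac{-\log|H(x)|}{x^2}\,dx\le\frac{\pi R}2.\tag{4}$$

Let $A=7R$, and let $Q\ni\lambda_k$ be an $A$-cluster of size $N=N_A(\lambda_k)$. Since $|H^{(N)}|\le R^N$ on $\mathbb R$, the Lagrange interpolation remainder gives, for $|x-\lambda_k|\le N/A$,
$$|H(x)|\le\frac{R^N}{N!}\prod_{\lambda\in Q}|x-\lambda|\le\Big(\frac{2e}7\Big)^N\le e^{-N/4}.\tag{5}$$
As $H(0)=1$, this range of $x$ lies in $(0,\infty)$.

Put $y_k=\min_{j\ge k}(\lambda_j-(j-k)/A)$ and $J_k=(y_k-1/A,y_k]$. These intervals are disjoint because $y_k\le y_{k+1}-1/A$. If the minimum is attained at $j$, then $\{\lambda_k,\dots,\lambda_j\}$ is an $A$-cluster. Hence $J_k\subset[\lambda_k-N_A(\lambda_k)/A,\lambda_k]$. By (4) and (5),
$$\sum_k\frac{N_A(\lambda_k)}{4A\lambda_k^2}\le\frac{\pi R}2.$$
Since $2\pi RA\le A^2$, we conclude that $\mathcal D(\Lambda)\le7R$. ∎

## 4. An annihilating weight

We use the following form of the saddle-point method.

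**Lemma 6.** There is an absolute $M_0$ with the following property. Let $M\ge M_0$, and let $\varphi\in C^3(\mathbb R;\mathbb C)$ satisfy $\varphi(-y)=\overline{\varphi(y)}$ and $\varphi(0)=\varphi'(0)=0$. Suppose
$$|\varphi''|,|\varphi'''|\le6M\ \text{ on }[-\tfrac14,\tfrac14],\qquad\operatorname{Re}\varphi(y)\le-\tfrac M4\log(1+y^2)\ \text{ on }\mathbb R.$$
Then $\int_{\mathbb R}e^{\varphi}\,dy\ge M^{-1/2}/25$.

*Proof.* The integral is real, and $\operatorname{Im}\varphi$ is odd. For $|y|\le M^{-1/3}\le\frac14$, Taylor's formula gives $|\operatorname{Im}\varphi|\le M|y|^3\le1$ and $\operatorname{Re}\varphi\ge-3My^2$. So $\operatorname{Re}e^\varphi\ge\frac12e^{-3My^2}$ there, and this range contributes at least $e^{-3}M^{-1/2}$. The rest contributes at most $\pi(1+M^{-2/3})^{1-M/4}=o(M^{-1/2})$ in absolute value. ∎

**Proposition 7.** There is an absolute $a_0>0$ such that the following holds. If $m\ge1$ and $\mathcal D(\Lambda)<a_0$, there is a continuous real function $w$ on $[0,1]$ such that

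1. $\int_{|x|\le1}w(|x|)u(x)\,dx=0$ for every $\Lambda$-wave $u$ on the unit ball of $\mathbb R^{2m+1}$;
2. $w\ge0$ on $[\frac78,1]$, and $w\ge1$ on $[\frac{15}{16},\frac{31}{32}]$;
3. $|w|\le e^{Cm}$.

*Proof.* Let $K\ge32$ be an absolute constant, to be fixed in Step 2, and put $a_0=\min(1,1/(160KC_1))$. Take $\eta_k$ from Lemma 5 and put $\varepsilon_k=\eta_k/\lambda_k\le1/20$. Then
$$\sum_{k\ge1}\frac{\eta_k}{\eta_k^2+(x-\lambda_k)^2}\le\frac1{160K},\qquad K\sum_{k\ge1}\frac{\varepsilon_k}{\lambda_k}\le\frac1{80}.\tag{6}$$
The second bound follows from the first at $x=0$. Introduce an auxiliary index $k=0$ by setting
$$\varepsilon_0=m,\qquad\lambda_0=\beta=2Km.$$

**Step 1: an entire function with the required zeros.** Let $\lambda_k'=(\lambda_k^2-\eta_k^2)^{1/2}$. For $\operatorname{Re}s\ge0$ define, with principal logarithms,
$$g(s)=K\sum_{k\ge0}\varepsilon_k\log\Big(1+\frac s{\lambda_k}\Big)+\sum_{k\ge1}\sum_\pm\log\frac{s+\eta_k\pm i\lambda_k'}{\lambda_k}.$$
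Since $|\lambda_k-\lambda_k'|\le\eta_k$, we have $\eta_k^2+(x\pm\lambda_k)^2\le3(\eta_k^2+(x\pm\lambda'_k)^2)$. So (6) gives
$$0\le\operatorname{Re}g'(ix)\le\frac12+\frac1{80}+\frac6{160K}\le\frac34.$$
The odd function $\theta(x)=x-\operatorname{Im}g(ix)$ therefore satisfies $\frac14\le\theta'\le1$. For $j\ge1$ define $x_j$ by $\theta(x_j)=\pi(j-\frac12)$, and put
$$F(s)=\prod_{j\ge1}\Big(1+\frac{s^2}{x_j^2}\Big),\qquad T(s)=F(s)\prod_{k=1}^n\Big(1+\frac{s^2}{\lambda_k^2}\Big).$$
As $x_j\ge\pi(j-\frac12)$, we have $|F(s)|\le\cosh|s|$. So $T$ is even and entire, of exponential type at most $1$. By (1), $\lambda_k\ge k$ for $k\geq1$, and hence
$$1\le T(\ell)\le e^{(1+\pi)\ell}\qquad(\ell\ge0).\tag{7}$$

On $\operatorname{Re}s>0$ let $q=\log F-s+g$, with the branch that is real on the positive axis. We claim that
$$|\operatorname{Im}q|\le\pi/2.\tag{8}$$
Let $\nu$ be the counting function of the $x_j$, extended as an odd function. Then $|\pi\nu-\theta|\le\pi/2$, and
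$$\log F(s)-s=\int_0^\infty\frac{2s^2}{x(x^2+s^2)}\Big(\nu(x)-\frac x\pi\Big)dx.$$
For $s=a+iy$, the imaginary part of the kernel is $\frac a{(x-y)^2+a^2}-\frac a{(x+y)^2+a^2}$. So $\operatorname{Im}(\log F-s)$ is the Poisson integral of $\pi\nu(x)-x$. The bounded harmonic function $\operatorname{Im}g$ is the Poisson integral of $x-\theta(x)$. Adding the two proves (8).

For $k\ge1$ put
$$e_k(s)=-\log(1+\varepsilon_kp_k(s)),\qquad p_k(s)=\frac{\lambda_k}{s-i\lambda_k}+\frac{\lambda_k}{s+i\lambda_k}.$$
Then $e^{e_k(s)}=(s^2+\lambda_k^2)/(s^2+2\eta_ks+\lambda_k^2)$. With $e_0=q$, we therefore have $T(s)=e^{s+\Psi(s)}$, where
$$\Psi(s)=\sum_{k\ge0}\Big(e_k(s)-K\varepsilon_k\log\Big(1+\frac s{\lambda_k}\Big)\Big).\tag{9}$$

**Step 2: estimates for $\Psi$.** In this step $e_0$ may be any function holomorphic on $\operatorname{Re}s>0$ and real on the positive axis, with $|\operatorname{Im}e_0|\le\pi m$. Let $\ell\ge\beta$ and $\ell_k=\ell+\lambda_k$. We claim that for all $k\ge0$,
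$$|e_k^{(j)}(\ell+ix)|\le C_0\varepsilon_k\ell_k^{-j}\qquad(|x|\le\ell_k/4,\ j=1,2,3),\tag{10}$$
$$\operatorname{Re}\big(e_k(\ell+ix)-e_k(\ell)\big)\le C_0\varepsilon_k\log(1+x^2/\ell_k^2)\qquad(x\in\mathbb R),\tag{11}$$
where $C_0$ is absolute and *independent of $K$*. For $|x|\le\ell_k/4$, (11) follows from (10) by Taylor's formula, because $e_k'(\ell)$ is real.

Let $k\ge1$. On the disc $|s-\ell|\le\ell_k/2$ we have $|s\pm i\lambda_k|\ge(2^{-1/2}-\frac12)\ell_k\ge\ell_k/5$. So $|p_k|\le10$ there, and $e_k$ is holomorphic on the disc with $|e_k|\le20\varepsilon_k$. Cauchy's estimates give (10). In the right half-plane $\operatorname{Re}p_k>0$, so $\operatorname{Re}e_k\le0$. The left side of (11) is thus always at most $20\varepsilon_k$, which proves (11) for $|x|\ge\ell_k/4$.

For $k=0$, interior estimates for the harmonic function $\operatorname{Im}e_0$ give $|e_0^{(j)}(s)|\le Cm(\operatorname{Re}s)^{-j}$. Since $\ell\le\ell_0\le2\ell$, this proves (10), and also (11) for $|x|\le\ell$. For $|x|>\ell$, integrate $e_0'$ along the polygon $\ell\to|x|\to|x|+ix\to\ell+ix$. This gives the bound $Cm(1+2\log(|x|/\ell))$, and (11) follows.

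Now fix $K=\max(32,4C_0,4M_0)$ and put
$$M=M(\ell)=K\sum_{k\ge0}\varepsilon_k\frac{\ell^2}{\ell_k^2}\ \ge\ \frac{Km}4\ \ge\ M_0.$$
From (9)–(11) we obtain
$$\frac34K\sum_{k\ge0}\frac{\varepsilon_k}{\ell_k}\le-\Psi'(\ell)\le\frac54K\sum_{k\ge0}\frac{\varepsilon_k}{\ell_k},\tag{12}$$
$$\ell^j|\Psi^{(j)}(\ell+i\ell y)|\le3M\qquad(|y|\le\tfrac14,\ j=2,3),\tag{13}$$
$$\operatorname{Re}\big(\Psi(\ell+i\ell y)-\Psi(\ell)\big)\le-\frac K4\sum_{k\ge0}\varepsilon_k\log\Big(1+\frac{\ell^2y^2}{\ell_k^2}\Big)\le-\frac M4\log(1+y^2).\tag{14}$$
The last step uses $\log(1+at)\ge a\log(1+t)$ for $0\le a\le1$ and $t\geq0$.

**Step 3: the weight.** With $e_0=q$, (14) gives
$$|T(\ell+i\ell y)|\le T(\ell)(1+y^2)^{-2m}\qquad(\ell\ge\beta).$$
By the product formula, $|T(a+ix)|$ increases with $|a|$, so $T(a+ix)=O(|x|^{-4m})$ uniformly in vertical strips. By the Paley–Wiener theorem, $T(s)=\int\tau(t)e^{st}dt$ for a real even $\tau\in C^{2m}(\mathbb R)$ supported in $[-1,1]$. For every $\ell\ge0$,
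$$\tau(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=\ell}T(s)e^{-st}\,ds.$$
Taking $\ell=\beta$ and $t\ge0$ gives $\|\tau^{(2m)}\|_\infty\le T(\beta)\beta^{2m+1}$.

Define $w=(-r^{-1}\partial_r)^m\tau$. For even $h$ we have $h'(r)/r=\int_0^1h''(ur)\,du$, so $\|(h'/r)^{(j)}\|_\infty\le\|h^{(j+2)}\|_\infty/(j+1)$. Hence $w$ is continuous, and by (7),
$$|w|\le\frac{T(\beta)\beta^{2m+1}}{(2m-1)!!}\le e^{Cm}m^m.\tag{15}$$

For compactly supported even $h$, the integral of $(-h'/r)\big(\sqrt{t^2+|y|^2}\big)$ over $y\in\mathbb R^2$ is $2\pi h(t)$. Applying this $m$ times gives
$$\int_{\mathbb R^{2m+1}}w(|x|)e^{i\lambda_kx_1}dx=(2\pi)^mT(i\lambda_k)=0\qquad(k\ge1).$$
The spherical mean formula now gives property 1.

**Step 4: positivity.** Write $(-r^{-1}\partial_r)^me^{-sr}=r^{-2m}P_m(rs)e^{-sr}$. The polynomial $P_m(z)$ equals $\sqrt{2/\pi}\,z^{m+1/2}e^z$ times the Macdonald function of order $m-\frac12$, and the standard recurrence reads
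$$P_0=1,\qquad P_1=z,\qquad P_{m+1}=(2m-1)P_m+z^2P_{m-1}.$$
So $P_m$ is monic of degree $m$ with nonnegative coefficients. The ratios $\rho_m=P_m/(zP_{m-1})$ satisfy $\rho_1=1$ and $\rho_{m+1}=(2m-1)/z+1/\rho_m$. By induction they have positive real part when $\operatorname{Re}z>0$. Thus $P_m$ has no zeros there, and $|\operatorname{Im}\log P_m|\le m\pi/2$.

Fix $r\in[\frac78,1)$. By (8), Step 2 applies with $e_0(s)=q(s)+\log P_m(rs)$. With the corresponding $\Psi$, put $\psi(s)=(1-r)s+\Psi(s)$. Then
$$w(r)=\frac{r^{-2m}}{2\pi i}\int_{\operatorname{Re}s=\ell}e^{\psi(s)}ds,\qquad e^{\psi(s)}=T(s)P_m(rs)e^{-rs}.$$
By (12), $\psi'(\beta)\le\frac18-\frac3{16}<0$, while $\psi'(\ell)\to1-r>0$ as $\ell\to\infty$. Choose $\ell>\beta$ with $\psi'(\ell)=0$. By (13) and (14), Lemma 6 applies to $\varphi(y)=\psi(\ell+i\ell y)-\psi(\ell)$. Therefore
$$w(r)\ge\frac{\ell}{50\pi\sqrt M}\,T(\ell)P_m(r\ell)e^{-r\ell}>0.\tag{16}$$

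If also $r\le\frac{31}{32}$, then (12) and (6) give $\frac1{32}\le\frac54(Km/\ell+\frac1{80})$. So $\ell\le80Km$, and $M\le Km+\ell/80\le2Km$. Since $T(\ell)\ge1$ and $P_m(r\ell)\ge(r\ell)^m\ge m^m$, (16) yields $w(r)\ge e^{-Cm}m^m$. In view of (15), a positive multiple of $w$ has properties 2 and 3. ∎

## 5. The upper bound in Theorem 1, and the torus

Adding a dummy variable shows $\mathcal R_d\le\mathcal R_{d+1}$, so we may assume $d$ is even. By scaling, it suffices to prove the following: if a $\Lambda$-wave $f$ is positive on the unit ball and $\mathcal D(\Lambda)<a_0/2$, then $\lambda_1\le Cd$.

Put $b=\lambda_1/2$ and $\Lambda^*=\{\sqrt{\lambda^2-b^2}:\lambda\in\Lambda\}$. The map $\Lambda\to\Lambda^*$ increases distances, so the preimage of an $A$-cluster is an $A$-cluster. It reduces each frequency by a factor less than $2$. Hence $\mathcal D(\Lambda^*)\le2\mathcal D(\Lambda)<a_0$.

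Write $d+3=2m+1$. The function
$$u(x,v)=f(x)\frac{\sinh(b|v|)}{|v|},\qquad v\in\mathbb R^3,$$
is a positive $\Lambda^*$-wave on the unit ball of $\mathbb R^{2m+1}$. Its integral over the sphere of radius $r$ is
$$U(r)=\frac{d}{dr}\int_{|(x,v)|\le r}u=4\pi r\int_{|x|<r}f(x)\sinh\big(b\sqrt{r^2-|x|^2}\big)\,dx.$$
The $r$-derivative of the hyperbolic sine here is at least $b$ times its value. So $e^{-br}U(r)$ is nondecreasing. Proposition 7, applied to $\Lambda^*$, gives
$$0=\int_0^1wU\,dr\ge\tfrac1{32}U(\tfrac{15}{16})-e^{Cm}U(\tfrac78)\ge\big(\tfrac1{32}e^{b/16}-e^{Cm}\big)U(\tfrac78).$$
Since $U(\frac78)>0$, we get $b\le Cm$, and so $\lambda_1\le Cd$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* The polynomial lifts to a $2\pi\Lambda$-wave on $\mathbb R^d$, which gives the upper bound. If $d=1$ and $\Lambda\subset\mathbb N$, every such wave is a trigonometric polynomial, which gives sharpness.

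Let $d\ge2$, let $\Lambda$ consist of lengths of lattice vectors, and let $R<\mathcal R_d(\Lambda)$. Averaging over rotations, we find a sum $\sum c_k\Omega_d(\lambda_k|x|)$ that is positive for $|x|\le R$. Rational points are dense on each sphere $|\xi|=\lambda_k$, as one sees by reflecting a lattice point in rational hyperplanes. Approximating the spherical averages by finite sums gives a function $h(x)=\sum a_j\cos\langle\xi_j,x\rangle$, positive for $|x|\le R$, with $\xi_j\in\mathbb Q^d$ and $|\xi_j|\in\Lambda$.

Let $L$ be a common denominator of the $\xi_j$. Then $h(2\pi Lx)$ is a trigonometric polynomial with frequency lengths in $L\Lambda$, and it is positive on a ball of radius $R/(2\pi L)$. Since $\mathcal R_d(L\Lambda)=\mathcal R_d(\Lambda)/L$, this proves sharpness. ∎

## 6. Manifolds

We prove Theorem 3 by reduction to Theorem 1. Circles are covered by lifting to $\mathbb R$, so let $d\ge2$. Put $P=\sqrt{-\Delta}$ and $\rho=\operatorname{dist}(x,y)$. Let $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, continued analytically in $a$ as a distribution. Then $\chi_+^a*\chi_+^b=\chi_+^{a+b+1}$.

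We use the Hadamard parametrix ([Hö, §17.4], [So, Chapters 2–3]) in the following form. There are $r_1>0$, an integer $J$, and smooth real functions $u_0,\dots,u_J$ on $\{\rho\le r_1\}$, with $u_0>0$, such that for $0<s<r_1$ the kernel of $\sin(sP)/P$ is
$$\sum_{j=0}^Ju_j(x,y)\,\chi_+^{j-(d-1)/2}(s^2-\rho^2)+\mathcal E(s,x,y),$$
where $\mathcal E$ is bounded and continuous. By finite propagation speed, the kernel and $\mathcal E$ vanish for $\rho>s$.

Integration by parts gives, with $c_d>0$,
$$\int_0^t2s\,\chi_+^{d-1}(t^2-s^2)\frac{\sin s\lambda}\lambda\,ds=\int_0^t\chi_+^d(t^2-s^2)\cos(s\lambda)\,ds=c_dt^{2d+1}\Omega_{2d+3}(t\lambda).$$
In the variable $s^2$, the left side is convolution with $\chi_+^{d-1}$. So for $x\ne y$ and $0<t<r_1$, the kernel of $c_dt^{2d+1}\Omega_{2d+3}(tP)$ is
$$\sum_{j=0}^Ju_j(x,y)\,\chi_+^{j+(d+1)/2}(t^2-\rho^2)+O_X\big((t^2-\rho^2)_+^d\big).\tag{17}$$
This kernel is continuous on all of $X\times X$. Indeed, $\Omega_{2d+3}(r)=O(r^{-d-1})$, and by the local Weyl law the spectral function is $O(\lambda^d)$ on the diagonal, so the eigenfunction expansion converges uniformly.

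Since $d>(d+1)/2$, the term $j=0$ dominates in (17) for small $t$. Hence there is $r_X>0$ such that, for $0<t\le r_X$, the kernel is positive on $\{0<\rho<t\}$ and zero on $\{\rho\ge t\}$.

If $f=\sum\phi_k$ is positive on $B(x_0,R)$ with $R\le r_X$, it follows that
$$\sum_k\phi_k(x_0)\,\Omega_{2d+3}(\lambda_kt)=\big(\Omega_{2d+3}(tP)f\big)(x_0)>0\qquad(0\le t\le R).$$
The left side is the profile of a radial $\Lambda$-wave on $\mathbb R^{2d+3}$. Therefore
$$R<\mathcal R_{2d+3}(\Lambda)\le C(d/\lambda_1+\mathcal D(\Lambda)),$$
which is the first assertion.

By (1), this radius is at most $C(d+1)\mathcal D(\Lambda)$. If it exceeds $r_X$, then $c_X\mathcal D(\Lambda)\ge\operatorname{diam}X$ for a suitable $c_X$. In that case the ball is all of $X$, and $f$ has a zero because its mean is zero. ∎

## 7. Spheres

For Theorem 4 we need the same reduction up to a radius independent of $d$. Again let $d\ge2$, and put $\alpha=(d-1)/2$. The average of a harmonic $Y_k$ of degree $k$ over the points at distance $\vartheta$ from $x_0$ is $Y_k(x_0)Z_k(\vartheta)$, where $Z_k$ is the normalized zonal harmonic. The Dirichlet–Mehler formula [DLMF, 18.10.1] states that
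$$\sin^{2\alpha-1}\!\vartheta\;Z_k(\vartheta)=c_\alpha\int_0^\vartheta\cos((k+\alpha)t)(\cos t-\cos\vartheta)^{\alpha-1}dt,\qquad c_\alpha>0.$$

Let $0<r\le r_0$, where $r_0$ is a small absolute constant. The function $v(y)=\arccos^2(1-y)$ is holomorphic near $0$, with $v'(0)=2$. So
$$E(z)=\frac12\int_0^1v'(1-\cos r-uz)\,du$$
is holomorphic and equal to $1+O(r^2)$ on $|z|\le2r^2$. For $z=\cos t-\cos r$ we have $2zE(z)=r^2-t^2$. For $0<z\le r^2/2$ define
$$\kappa(z)=\frac{\alpha z^\alpha}{2\pi i}\int_{\operatorname{Re}s=1/2}[s(1-s)]^{-\alpha-1}E\Big(\frac z{1-s}\Big)^{2\alpha}ds.$$
Expand $E(z)^{2\alpha}=\sum b_jz^j$ and use Cauchy's beta integral
$$\frac1{2\pi i}\int_{\operatorname{Re}s=1/2} s^{-a}(1-s)^{-b}ds=\frac{\Gamma(a+b-1)}{\Gamma(a)\Gamma(b)}\qquad(a+b>1).$$
This gives
$$\kappa(z)=\sum_jb_j\frac{\Gamma(2\alpha+j+1)}{\Gamma(\alpha)\Gamma(\alpha+j+1)}z^{\alpha+j},\qquad\text{so}\qquad\int_0^z\kappa(u)(z-u)^{\alpha-1}du=(zE(z))^{2\alpha}.$$
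By Fubini's theorem, with $c,c'>0$ independent of $k$,
$$\int_0^r\kappa(\cos\vartheta-\cos r)Z_k(\vartheta)\sin^{2\alpha}\!\vartheta\,d\vartheta=c\int_0^r(r^2-t^2)^{d-1}\cos((k+\alpha)t)\,dt=c'\,\Omega_{2d+1}((k+\alpha)r).\tag{18}$$

We claim that $\kappa>0$ if $r_0$ is small. Put $M=\alpha+1$ and $h(s)=2\alpha\log E(z/(1-s))$. Then $h=O(Mr^2)$ on $\operatorname{Re}s\le\frac34$, and the same bound holds for its first three derivatives on $\operatorname{Re}s\le\frac23$.

If $M<M_0$, then $|\operatorname{Im}h|<\pi/2$ for small $r_0$. Since $s(1-s)>0$ on the contour, the claim follows.

If $M\ge M_0$, put $\psi(s)=-M\log(s(1-s))+h(s)$. It has a real critical point $\ell=\frac12+O(r^2)$. Move the contour to $\operatorname{Re}s=\ell$, and let $\varphi(y)=\psi(\ell+i\ell y)-\psi(\ell)$. Then $|\varphi''|,|\varphi'''|\le(4+O(r^2))M$, and
$$\operatorname{Re}\varphi(y)\le-\tfrac M2\log(1+y^2)+CMr^2\min(y^2,1).$$
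For small $r_0$, Lemma 6 applies and proves the claim.

Now suppose $\sum_{k\in S}Y_k$ is positive on $B(x_0,R)$ with $R\le r_0$. By (18), $\sum Y_k(x_0)\Omega_{2d+1}((k+\alpha)r)>0$ for $0\le r\le R$. Translation preserves clusters, so $\mathcal D(S+\alpha)\le\mathcal D(S)$. Theorem 1 gives
$$R<\mathcal R_{2d+1}(S+\alpha)\le C\Big(\frac d{\min S}+\mathcal D(S)\Big).$$
If the right side exceeds $r_0$, multiplying $C$ by $\pi/r_0$ makes the ball the whole sphere, where a function of mean zero must vanish. This proves Theorem 4. ∎
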